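\documentclass[10pt]{article}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{OP}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\R}{\mathcal R}
\newcommand{\Rb}{\mathrel{\mathcal R}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\supp}{supp}

\title{\bfseries $\YY$-controllable monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

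\begin{document}
\maketitle

\begin{abstract}
Agostini and Colla proved that finite $\YY$-controllable monoids are aperiodic, obtained the converse under a linearity assumption, and asked for an algebraic characterization. We give one: a finite monoid is $\YY$-controllable exactly when it has a linear order from which any two generators of a principal right ideal induce the same order on that ideal. Aperiodicity is not sufficient, and the property is NP-complete. On the other hand, every finite aperiodic monoid divides a $\YY$-controllable one, so finite $\YY$-controllable monoids recognize exactly the star-free languages. The same method classifies the finite pointed monoid actions for which a Gowers-type theorem holds.
\end{abstract}

\tableofcontents

\section{Introduction}

Hindman's theorem \cite{Hi} provides, for each finite coloring of a semigroup, an infinite sequence whose finite ordered products all get one color. Theorems of Carlson \cite{Ca}, Gowers \cite{Go}, and Furstenberg and Katznelson \cite{FK} allow a finite monoid to act on each factor before the product is taken. Solecki \cite{So} placed these results in one framework, which we recall in the terminology of Agostini and Colla \cite{AC}.

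Let $M$ be a monoid. An \emph{$M$-set} is a set $X$ with a left action of $M$. It is \emph{pointed} if it comes with a \emph{distinguished point} $x$ such that $Mx=X$. A sequence $(X_n)_{n\in\omega}$ of $M$-sets is \emph{uniform} if the actions agree on intersections. In that case $M$ acts letter by letter on the partial semigroup $\langle (X_n)_{n\in\omega}\rangle$ of all non-empty words $x_0\dots x_k$ with $x_j\in X_{i_j}$ for some $i_0<\dots<i_k$. A sequence $\bar s$ of such words is \emph{basic} if all products $s_{i_0}\cdots s_{i_k}$ with $i_0<\dots<i_k$ are defined. Its \emph{$M$-span} consists of the products $(a_0s_{i_0})\cdots(a_ks_{i_k})$ in which some $a_j\in M$ equals $1$.

Put $\XX(M)=\{aM:a\in M\}$, and write $a\Rb b$ if $aM=bM$. Let $\XX_\R(M)$ be the set of those $aM$ for which the $\R$-class of $a$ is not a singleton. Let $\YY(M)$ be the set of non-empty chains in $(\XX(M),\subseteq)$, where $\bx\le\by$ means that $\bx$ is an initial segment of $\by$. The maximal elements of $\YY(M)$ are thus the chains containing $M$. The monoid acts by $a\bx=\{aI:I\in\bx\}$. Finally, $(\langle\YY(M)\rangle,\vee)$ is the semigroup generated by $\YY(M)$ subject to $\bx\vee\by=\by\vee\bx=\by$ for $\bx\le\by$.

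\begin{definition}\label{def:Y}
$M$ is \emph{$\YY$-controllable} if the following holds for every maximal $\by\in\YY(M)$, every finite $F\subseteq\langle\YY(M)\rangle$, every uniform sequence of pointed $M$-sets $(X_n)_{n\in\omega}$, and every finite coloring of $\langle (X_n)_{n\in\omega}\rangle$. There is a basic sequence $\bar s$, each term of which contains a distinguished point, such that for $i_0<\dots<i_k$ the color of $(a_0s_{i_0})\cdots(a_ks_{i_k})$ depends only on $a_0\by\vee\dots\vee a_k\by$, provided that this element is in $F$.
\end{definition}

The monoid is \emph{Ramsey} if such a sequence can always be found with monochromatic $M$-span. It is \emph{aperiodic} if each $a\in M$ satisfies $a^n=a^{n+1}$ for some $n$.

Solecki \cite[Corollary 4.3]{So} proved $\YY$-controllability for finite almost $\R$-trivial monoids. The first main theorem of \cite{AC} identifies the finite Ramsey monoids as the aperiodic ones with $\XX(M)$ linearly ordered. The second states that, for finite $M$,
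\[
M\text{ aperiodic and }\XX_\R(M)\text{ linear}\ \Longrightarrow\ M\text{ is $\YY$-controllable}\ \Longrightarrow\ M\text{ aperiodic}.
\]
In \cite[Section 7]{AC} the authors show that the first implication cannot be reversed, suggest that the second might be, and pose the problem of characterizing $\YY$-controllable monoids algebraically. The theory is continued in the theses \cite{Ag,Co}. As far as we know, the problem has remained open. We solve it for finite monoids.

A surjection $f\colon X\to Y$ from a finite linear order \emph{induces} a linear order on $Y$: put $y<y'$ if $\min f^{-1}(y)<\min f^{-1}(y')$.

\begin{definition}
A finite monoid $M$ is \emph{$\R$-orderable} if it has a linear order such that, whenever $aM=bM$, the maps $x\mapsto ax$ and $x\mapsto bx$ induce the same order on this set.
\end{definition}

\begin{theorem}[main theorem 1]\label{main1}
A finite monoid is $\YY$-controllable if and only if it is $\R$-orderable.
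\end{theorem}

The second main result describes how this class sits inside the aperiodic monoids. A monoid \emph{divides} $N$ if it is a quotient of a submonoid of $N$.

\begin{theorem}[main theorem 2]\label{main2}\
\begin{enumerate}
\item There is an aperiodic monoid with nine elements that is not $\YY$-controllable.
\item A finite monoid is aperiodic if and only if it divides a finite $\YY$-controllable monoid. A language over a finite alphabet is star-free if and only if some finite $\YY$-controllable monoid recognizes it.
\item Deciding from its multiplication table whether a finite monoid is $\YY$-controllable is NP-complete, even for monoids satisfying $x^2=x^3$.
\end{enumerate}
\end{theorem}

Point 2 gives a link with Sch\"utzenberger's theorem \cite{Sc}, as hoped for in \cite{AC}. Point 3 shows that the quantifier over orders in Theorem~\ref{main1} cannot be replaced by a polynomial-time test unless $\mathrm P=\mathrm{NP}$.

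Our method also settles the second open problem of \cite{AC}, in which a single action is fixed. For an $M$-set $X$, let $\FIN_X=\langle(\{n\}\times X)_{n\in\omega}\rangle$ be the partial semigroup of \emph{located words} over $X$.

\begin{theorem}\label{thm:sets}
Let $M$ be a finite monoid and $X$ a pointed $M$-set. The following are equivalent.
\begin{enumerate}
\item For every finite coloring of $\FIN_X$ there is a basic sequence with monochromatic $M$-span, all of whose terms contain the distinguished point.
\item $X$ has a linear order for which every $a\in M$ maps initial segments onto initial segments.
\end{enumerate}
\end{theorem}

The positive results rest on Theorem~\ref{thm:p}, which concerns an arbitrary monoid acting on a compact right topological semigroup. It assigns idempotents to words equivariantly, in a way that depends only on the order in which the letters first appear. This order is the one underlying the Graham--Rothschild theorem \cite{GR}. Theorem~\ref{thm:p} is an abstract form of the construction by Carlson, Hindman and Strauss \cite{CHS} of reductive sequences of minimal idempotent ultrafilters on parameter words, and the use of auxiliary idempotents in its proof goes back to them. Related treatments of Gowers-type theorems are due to Lupini \cite{Lu} and Barrett \cite{Ba}.

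Section~\ref{sec:alg} introduces reduced words and gives examples of monoids that are, and are not, $\R$-orderable. Section~\ref{sec:dyn} contains the dynamical results. In Section~\ref{sec:col} we prove Theorems~\ref{main1} and~\ref{thm:sets}, and point 1 of Theorem~\ref{main2}. Points 2 and 3 are proved in Sections~\ref{sec:star} and~\ref{sec:np}. Section~\ref{sec:inf} extends the characterization to infinite monoids with no infinite chain in $\XX(M)$. Section~\ref{sec:final} records what is left open.

\section{Reduced words and $\R$-orderable monoids}\label{sec:alg}

Let $X^+$ be the semigroup of non-empty words over a set $X$. For $w\in X^+$, let $\red(w)$ be obtained by keeping only the first occurrence of each letter. We call $w$ \emph{reduced} if $w=\red(w)$, and an \emph{enumeration} of $X$ if each element of $X$ occurs in it exactly once. Write $v\approx w$ if $\red(v)=\red(w)$. The following is immediate.

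\begin{fact}\label{fact:red}
The relation $\approx$ is a congruence, and it is preserved by every map applied letter by letter. We have $vw\approx w$ if and only if $\red(v)$ is a prefix of $\red(w)$. If $w$ lists a finite linear order $X$ increasingly and $f\colon X\to Y$ is onto, then $\red(fw)$ lists $Y$ increasingly in the induced order.
\end{fact}

A word $w$ over an $M$-set is \emph{balanced} if $aw\approx bw$ whenever $a\Rb b$. So a finite monoid is $\R$-orderable exactly when it has a balanced enumeration. If $w=m_1\dots m_k\in M^+$ and $x$ is a point of an $M$-set, we write $w\ast x$ for the word $(m_1x)\dots(m_kx)$.

\begin{proposition}\label{prop:bal}
For a finite monoid $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is $\R$-orderable.
\item Some balanced word in $M^+$ contains the letter $1$.
\item Every non-empty finite $M$-set has a balanced enumeration.
\end{enumerate}
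\end{proposition}

\begin{proof}
Only the implication from 2 to 3 needs an argument. Let $w$ be as in 2, and let $X=\{x_1,\dots,x_n\}$ be an $M$-set. Each $w\ast x_i$ contains $x_i$. It is balanced, because $a(w\ast x_i)=(aw)\ast x_i$. By Fact~\ref{fact:red}, $\red((w\ast x_1)\cdots(w\ast x_n))$ is a balanced enumeration of $X$.
\end{proof}

\begin{corollary}\label{cor:nec}
Let $M$ be $\R$-orderable. Then $M$ is aperiodic, and every non-empty finite $M$-set has a point $x$ such that $ax=bx$ whenever $a\Rb b$.
\end{corollary}

\begin{proof}
For $x$, take the first letter of a balanced enumeration.

A finite monoid is aperiodic when all its subgroups are trivial. Let $g$ lie in a subgroup with identity $e$, and let $w$ be a balanced enumeration of $M$. The word $v=\red(ew)$ enumerates $eM$, and $g$ permutes $eM$, so $gv$ is reduced. Since $g\Rb e$, we have $gv\approx gw\approx ew\approx v$, whence $gv=v$. Thus $g$ fixes $eM$ pointwise, and $g=ge=e$.
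\end{proof}

\begin{example}\label{ex:nine}
Let $B$ consist of the identity of $\{1,2,3,4\}$, the four constant maps, and the maps with the following values.
\[
\begin{array}{c|cccc}
 &1&2&3&4\\ \hline
a&1&2&1&1\\
b&1&2&2&2\\
c&3&3&3&4\\
d&4&4&3&4
\end{array}
\]
Under composition $ab=b$, $ba=a$, $cd=d$ and $dc=c$. A product of one of $a,b$ and one of $c,d$, in either order, is constant. So $B$ is a monoid with nine elements. All of them are idempotent, so $B$ is aperiodic. We have $a\Rb b$ and $c\Rb d$. However, $a$ and $b$ agree only on $\{1,2\}$, while $c$ and $d$ agree only on $\{3,4\}$. By Corollary~\ref{cor:nec}, $B$ is not $\R$-orderable.
\end{example}

\begin{example}
Let $O_n$ be the monoid of all non-decreasing maps from $\{1,\dots,n\}$ to itself, ordered lexicographically by their sequences of values. For $a\in O_n$, the map $a^-(y)=\min a^{-1}(y)$ is strictly increasing on the image of $a$. The least solution $x$ of $ax=f$, for $f\in aO_n$, is $a^-\circ f$. Hence the order induced on $aO_n$ is again the lexicographic one, and $O_n$ is $\R$-orderable. For $n\ge3$ the set $\XX_\R(O_n)$ is not linear, as the maps with images $\{1,2\}$ and $\{2,3\}$ show.
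\end{example}

\section{Dynamic theory}\label{sec:dyn}

Compact spaces are assumed to be Hausdorff. A semigroup with a topology is \emph{right topological} if all maps $x\mapsto xu$ are continuous. The set $E(U)$ of idempotents of $U$ is ordered by $e\le f$ if $ef=fe=e$. We use the following facts from \cite[Chapters 1 and 2]{HS}.

\begin{fact}\label{fact:HS}
Let $U$ be a compact right topological semigroup.
\begin{enumerate}
\item The intersection of a left ideal and a right ideal contains an idempotent.
\item Below every idempotent there is a minimal one.
\item $U$ has a smallest two-sided ideal $K(U)$, and an idempotent is minimal if and only if it belongs to $K(U)$.
\end{enumerate}
\end{fact}

In this section an \emph{action} is an action by continuous endomorphisms on a compact right topological semigroup $U$. In the next statement, $U^+$ is the set of formal words with letters in $U$.

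\begin{theorem}\label{thm:p}
For every action of a monoid $M$ on $U$ there is a map $p\colon U^+\to E(U)$ such that, for all $x,x'\in U^+$ and $a\in M$:
\begin{enumerate}
\item[(a)] $p(ax)=a\,p(x)$;
\item[(b)] if $x\approx x'$, then $p(x)=p(x')$;
\item[(c)] if $x$ is a prefix of $x'$, then $p(x')\le p(x)$;
\item[(d)] $p(x)$ belongs to every two-sided ideal of $U$ that contains a letter of $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge1$, let $C_n$ be the set of all functions $\varphi\colon U^n\to U$, continuous or not, with $\varphi(ax)=a\varphi(x)$ for all $a$ and $x$. With the pointwise product, $C_n$ is a closed subsemigroup of $U^{U^n}$, and it contains the coordinate projections. It is therefore a compact right topological semigroup.

Let $\iota\in C_1$ be the identity map, and fix an idempotent $\varepsilon\in\iota C_1\cap C_1\iota$. For each $z\in U$, the element $\varepsilon(z)$ is an idempotent in $zU\cap Uz$. Consequently,
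\begin{equation}\label{eq:eps}
\text{if $e\in E(U)$ and $z\in eUe$, then }\varepsilon(z)\le e.
\end{equation}

We define by recursion minimal idempotents $p_n\in C_n$, and idempotents $e_{n,k}\in C_n$ for $2\le k\le n$. For $x$ of length $n$ we write $p(x)=p_n(x)$ and $e_k(x)=e_{n,k}(x)$. Let $x^{(k)}$ denote $x$ with its $k$-th letter deleted. Choose $p_1$ to be any minimal idempotent of $C_1$. For $n\ge2$ and $x\in U^n$, put
\[
e_n(x)=p(x^{(n)}),\qquad e_k(x)=\varepsilon\big(e_{k+1}(x)\,p(x^{(k)})\,e_{k+1}(x)\big)\quad(2\le k<n).
\]
These functions are idempotents of $C_n$, and $e_{n,2}\le\dots\le e_{n,n}$ by \eqref{eq:eps}. Let $p_n$ be a minimal idempotent of $C_n$ below $e_{n,2}$. Then
\begin{equation}\label{eq:below}
p(x)\le e_k(x)\qquad(2\le k\le n).
\end{equation}

Property (a) holds because $p_n\in C_n$. Property (c) follows from the case $k=n$ of \eqref{eq:below}. For (d), let $J$ be a two-sided ideal containing a letter of $x\in U^n$. The set $\{\varphi\in C_n:\varphi(x)\in J\}$ contains a projection and is a two-sided ideal of $C_n$. So it contains $p_n$.

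For (b), we prove by induction on $n$ that $p(x)=p(x^{(j)})$ whenever $x\in U^n$ and $x_i=x_j$ for some $i<j$. Fix $i<j\le n$. Given $y\in U^{n-1}$, let $x=x(y)$ be the word with $x^{(j)}=y$ and $x_j=y_i$. We claim that
\begin{equation}\label{eq:claim}
e_j(x)\le p(y).
\end{equation}
For $j=n$ this holds by definition, so assume $j<n$. If $j<k\le n$, the word $x^{(k)}$ still has equal letters in positions $i$ and $j$, and deleting its $j$-th letter gives $y^{(k-1)}$. By the induction hypothesis, $p(x^{(k)})=p(y^{(k-1)})$. Comparing the recursions for $x$ and $y$, downwards from $k=n$, we obtain $e_k(x)=e_{k-1}(y)$ for all $j<k\le n$. In particular $e_{j+1}(x)=e_j(y)$. Now \eqref{eq:below} and \eqref{eq:eps} give
\[
e_j(x)=\varepsilon\big(e_j(y)\,p(y)\,e_j(y)\big)=\varepsilon(p(y))\le p(y),
\]
which proves \eqref{eq:claim}.

By \eqref{eq:below} and \eqref{eq:claim}, the function $y\mapsto p(x(y))$ is an idempotent of $C_{n-1}$ below $p_{n-1}$. By minimality it equals $p_{n-1}$. This completes the induction.
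\end{proof}

The next lemma takes the place of \cite[Lemma 2.5]{So}.

\begin{lemma}\label{lem:g}
Suppose that $\XX(M)$ has no infinite chain, that $M$ acts on $U$, and that $u\in U$ satisfies $au=bu$ whenever $a\Rb b$. Then there is an equivariant, order-reversing map $g\colon\YY(M)\to E(U)$ that sends maximal elements into every two-sided ideal containing $u$.
\end{lemma}

\begin{proof}
For $\bx=\{c_1M\subsetneq\dots\subsetneq c_kM\}$, put $g(\bx)=p(c_1u,\dots,c_ku)$. The assumption on $u$ makes this independent of the generators $c_i$. By (a), $ag(\bx)=p(ac_1u,\dots,ac_ku)$. The sequence $ac_1M\subseteq\dots\subseteq ac_kM$ lists $a\bx$, possibly with repetitions, and a repeated ideal gives a repeated letter. So $ag(\bx)=g(a\bx)$ by (b). The map reverses order by (c). If $\bx$ is maximal, the last letter is $u$, and (d) applies.
\end{proof}

We can now determine the finite monoids that satisfy the dynamical theorems of \cite{So} and \cite{AC}. Let $I(U)$ be the smallest compact two-sided ideal of $U$.

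\begin{theorem}\label{thm:dyn}
For a finite monoid $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is $\R$-orderable.
\item Every action of $M$ has a minimal idempotent $u$ with $au=bu$ whenever $a\Rb b$.
\item For every action of $M$ on $U$ there is an equivariant, order-reversing map $g\colon\YY(M)\to E(U)$ sending maximal elements to minimal idempotents.
\item $M$ is \emph{good} in the sense of \cite{AC}: for every action there is an equivariant, order-reversing map $g\colon\YY(M)\to E(U)$ sending maximal elements into $I(U)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. Let $w$ be a balanced enumeration of $M$, take $v\in K(U)$, and put $u=p(w\ast v)$. Since $v$ is a letter of $w\ast v$, the idempotent $u$ is minimal by (d). If $a\Rb b$, then (a) and (b) give $au=p((aw)\ast v)=p((bw)\ast v)=bu$. So 2 holds.

Lemma~\ref{lem:g} gives the implication from 2 to 3. The implication from 3 to 4 holds because $K(U)\subseteq I(U)$.

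Assume 4, and apply it to the finite discrete semigroup $U=M^+/{\approx}$. The classes of enumerations of $M$ form a two-sided ideal. Hence $g(\{M\})$ is the class of an enumeration $w$. By equivariance, the class of $aw$ is $g(\{aM\})$, so $w$ is balanced.
\end{proof}

Point 3 strengthens \cite[Theorem 2.4]{So} even for almost $\R$-trivial monoids: minimal idempotents are obtained there when $\XX(M)$ has at most two elements.

\section{Coloring theorems and $\R$-orderable monoids}\label{sec:col}

Let $X$ be a non-empty $M$-set. We view $s\in\FIN_X$ as a finite partial function from $\omega$ to $X$. Let $\gamma_X$ be the space of ultrafilters on $\FIN_X$ that contain $\{s:\min\operatorname{dom}s>n\}$ for every $n$. With the product
\[
A\in uv\iff\{s:\{t:st\in A\}\in v\}\in u
\]
it is a compact right topological semigroup, on which $M$ acts by continuous endomorphisms (see \cite{BBH,So}). The same formula defines products in which some factors are located words, regarded as principal ultrafilters. For a finite coloring $\chi$ of $\FIN_X$, let $\chi(u)$ be the color whose class belongs to $u$.

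If $X$ is pointed, let $D_X$ be the set of located words containing the distinguished point. Then $J_X=\{u\in\gamma_X:D_X\in u\}$ is a non-empty closed two-sided ideal. The distinguished point of $M$ is $1$.

The first lemma is the usual Galvin--Glazer argument.

\begin{lemma}\label{lem:GG}
Let $u\in J_X$, let $A\subseteq M$ and $Q\subseteq\gamma_X$ be finite, and let $\chi$ be a finite coloring of $\FIN_X$. There is a basic sequence $\bar s$ in $D_X$ such that
\[
\chi\big((a_0s_{i_0})\cdots(a_ks_{i_k})\big)=\chi\big((a_0u)\cdots(a_ku)\big)
\]
whenever $i_0<\dots<i_k$ and, for all $j\le k$, we have $a_j\in A$ and $(a_ju)\cdots(a_ku)\in Q$.
\end{lemma}

\begin{proof}
Suppose that $s_0,\dots,s_{n-1}$ have been chosen. Let $t$ be empty or a product $(a_0s_{i_0})\cdots(a_ks_{i_k})$ with all $a_j\in A$ and $i_0<\dots<i_k<n$. Let $a\in A$, and let $q$ be empty or an element of $Q$. By the definition of the product,
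\[
\chi\big(t\,(as)\,q\big)=\chi\big(t\,(au)\,q\big)
\]
for $u$-almost all $s$. There are finitely many triples $(t,a,q)$. Choose $s_n\in D_X$, to the right of the previous terms, satisfying all these equations. They allow us to replace $s_{i_k},\dots,s_{i_0}$ by $u$, one at a time and in this order, without changing the color.
\end{proof}

The second lemma follows an observation in \cite[Section 5]{AC}.

\begin{lemma}\label{lem:suffix}
Suppose that $\XX(M)$ has no infinite chain, and let $F\subseteq\langle\YY(M)\rangle$ be finite. As $\bx_0\vee\dots\vee\bx_k$ ranges over all products with value in $F$, the factors $\bx_j$ and the suffixes $\bx_j\vee\dots\vee\bx_k$ take finitely many values.
\end{lemma}

\begin{proof}
Each element of $\langle\YY(M)\rangle$ has a unique normal form $\by_0\vee\dots\vee\by_n$ with consecutive terms incomparable \cite[Section 2.5]{So}. Multiply it on the left by $\bx\in\YY(M)$. If $\bx\le\by_0$, nothing changes. If $\bx$ and $\by_0$ are incomparable, $\bx$ is added in front. If $\by_0\le\bx$, then $\bx$ replaces $\by_0$. The result is again in normal form, because the predecessors of any element form a chain, so that $\bx$ cannot be comparable with $\by_1$.

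In each case the length does not drop, and $\bx$ and all the old terms lie below terms of the new normal form. Hence the suffixes in question have bounded length. Moreover their terms, as well as the factors $\bx_j$, lie below terms of elements of $F$. Each element of $\YY(M)$ has finitely many predecessors, so the claim follows.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $M$ be a monoid with finite $\R$-classes and no infinite chain in $\XX(M)$. If some $u\in J_M$ satisfies $au=bu$ whenever $a\Rb b$, then $M$ is $\YY$-controllable.
\end{proposition}

\begin{proof}
Let $(X_n)_{n\in\omega}$ be uniform, with distinguished points $x_n$. Send $s\in\FIN_M$ to the word with letters $s(n)x_n$, for $n\in\operatorname{dom}s$ in increasing order. This is an equivariant homomorphism into $\langle(X_n)_{n\in\omega}\rangle$, and it takes elements of $D_M$ to words containing a distinguished point. It therefore suffices to treat a coloring $\chi$ of $\FIN_M$.

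Fix $\by$ and $F$, and take $g\colon\YY(M)\to E(\gamma_M)$ from Lemma~\ref{lem:g}. Being order reversing, $g$ extends to a homomorphism on $\langle\YY(M)\rangle$. The ultrafilter $v=g(\by)$ is in $J_M$, and
\[
(a_0v)\cdots(a_kv)=g(a_0\by\vee\dots\vee a_k\by).
\]
Let $Q$ be the image under $g$ of the finite set of suffixes in Lemma~\ref{lem:suffix}. Let $A$ be the set of all $a$ such that $a\by$ is one of the finitely many factors in that lemma. The largest element of $a\by$ is $aM$ and $\R$-classes are finite, so $A$ is finite. Apply Lemma~\ref{lem:GG} to $v$, $A$ and $Q$. Whenever $f=a_0\by\vee\dots\vee a_k\by$ is in $F$, the product $(a_0s_{i_0})\cdots(a_ks_{i_k})$ has color $\chi(g(f))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $M$ be $\R$-orderable. Theorem~\ref{thm:dyn} gives a minimal idempotent $u\in\gamma_M$ with $au=bu$ whenever $a\Rb b$. It lies in the ideal $J_M$, so Proposition~\ref{prop:suff} applies.

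Conversely, let $M$ be $\YY$-controllable. Take $X_n=M$ for all $n$, so that $\langle(X_n)_{n\in\omega}\rangle=M^+$. Color each word $w$ by $\red(w)$; this uses finitely many colors. Let $\by=\{M\}$ and $F=\{a\by:a\in M\}$. If $a\Rb b$, then $a\by=b\by$. So the first term $s_0$ of the resulting sequence is balanced, and it contains $1$. By Proposition~\ref{prop:bal}, $M$ is $\R$-orderable.
\end{proof}

Together with Example~\ref{ex:nine}, this proves point 1 of Theorem~\ref{main2}.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Let $w$ list $X$ increasingly with respect to some linear order. The images under $a$ of the initial segments are the sets of letters of the prefixes of $\red(aw)$. So condition 2 says that $X$ has an enumeration $w$ such that $\red(aw)$ is a prefix of $w$ for every $a\in M$.

Assume 1, and color each located word by the reduction of its sequence of values. The words $s_0$, $s_1$ and $(as_0)s_1$ are in the span, so they have a common color $w$. Hence $(aw)w\approx w$, and $\red(aw)$ is a prefix of $w$ by Fact~\ref{fact:red}. In particular the set of letters of $w$ is closed under $M$. It contains the distinguished point, so it is $X$.

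Assume 2, with $w=x_1\dots x_k$. Fix a non-principal ultrafilter on $\omega$. Let $v_x\in\gamma_X$ be its image under the map sending $n$ to the one-letter word $(n,x)$. Then $av_x=v_{ax}$. Put $u_j=p(v_{x_1},\dots,v_{x_j})$ and $u=u_k$. By Theorem~\ref{thm:p}, we have $u_1\ge\dots\ge u_k$ and $u\in J_X$, and each $au$ belongs to $Q=\{u_1,\dots,u_k\}$. The set $Q$ is closed under products, and a product with a factor $u$ equals $u$. Lemma~\ref{lem:GG}, with $A=M$, gives a sequence whose span has color $\chi(u)$.
\end{proof}

Condition 2 holds for the natural order when $M$ consists of non-decreasing surjections onto initial segments. This case is Lupini's theorem \cite{Lu}.

\section{Aperiodic monoids and star-free languages}\label{sec:star}

The \emph{flip-flop} monoid $T=\{1,r_0,r_1\}$ acts on $\{0,1\}$ on the right, with $r_i$ the constant map of value $i$. Thus $tr_i=r_i$ for all $t\in T$. Its iterated wreath products $W_n$ act on $Z_n=\{0,1\}^n$ on the right, as follows. The monoid $W_0$ is trivial, and $W_{n+1}=T^{Z_n}\times W_n$ with
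\[
(z,i)(\varphi,m)=(zm,\,i\varphi(z)),\qquad(\varphi,m)(\psi,m')=\big(z\mapsto\varphi(z)\psi(zm),\ mm'\big).
\]
By the Krohn--Rhodes theorem, every finite aperiodic monoid divides some $W_n$ (see \cite{KR} and \cite[Chapter II]{Ei}). We order $Z_n$ lexicographically.

\begin{lemma}\label{lem:tree}
Let $z<z'$ in $Z_n$ and $g,h\in W_n$. If $zgh=z$ and $z'gh=z'$, then $zg<z'g$.
\end{lemma}

\begin{proof}
Let $i$ be the first coordinate where $z$ and $z'$ differ. The first $j$ coordinates of the image of a point depend only on its first $j$ coordinates. So $zg$ and $z'g$ agree before $i$, and their $i$-th coordinates are $0t$ and $1t$ for one and the same $t\in T$. If $t$ were constant, $zgh$ and $z'gh$ would agree at $i$. Hence $t=1$.
\end{proof}

\begin{theorem}\label{thm:wreath}
Every $W_n$ is $\R$-orderable.
\end{theorem}

\begin{proof}
We argue by induction, the case $n=0$ being trivial. Fix an order witnessing that $W_n$ is $\R$-orderable. Order $T$ by $r_0<r_1<1$, order $T^{Z_n}$ lexicographically along $Z_n$, and give $W_{n+1}=T^{Z_n}\times W_n$ the lexicographic product order.

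Left multiplication by $a=(\varphi,m)$ is the product of the map $m'\mapsto mm'$ and the map $\lambda_a$ given by $\lambda_a(\psi)(z)=\varphi(z)\psi(zm)$. So $aW_{n+1}=\Psi_a\times mW_n$, where $\Psi_a$ is the image of $\lambda_a$. The induced order is the lexicographic product of the orders induced on the two factors.

Let $z_1<\dots<z_k$ list $Z_nm$, and put $B_j=\{z:zm=z_j\}$. On $B_j$, the function $\lambda_a(\psi)$ is constantly $r_i$ if $\psi(z_j)=r_i$, and it agrees with $\varphi$ if $\psi(z_j)=1$. Hence the least preimage of $\theta\in\Psi_a$ takes the value $r_0$ outside $Z_nm$. At $z_j$ it takes the value $r_i$ if $\theta$ is constantly $r_i$ on $B_j$, and the value $1$ if there is no such $i$. The order induced on $\Psi_a$ is therefore determined by the set $\Psi_a$ and the sequence $(B_1,\dots,B_k)$.

Now let $b=(\varphi',m')$ satisfy $b\Rb a$. Then $\Psi_b=\Psi_a$ and $m'W_n=mW_n$. By induction, $m$ and $m'$ induce the same order on the second factor. Write $m'=mg$ and $m=m'h$. Since $gh$ fixes each $z_j$, Lemma~\ref{lem:tree} gives $z_1g<\dots<z_kg$. These points list $Z_nm'$, and their preimages under $m'$ are $B_1,\dots,B_k$. So $a$ and $b$ also induce the same order on the first factor.
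\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}, point 2]
A finite aperiodic monoid divides some $W_n$, which is $\YY$-controllable by Theorems~\ref{thm:wreath} and~\ref{main1}. Conversely, finite $\YY$-controllable monoids are aperiodic by Theorem~\ref{main1} and Corollary~\ref{cor:nec}, and aperiodicity passes to divisors.

A monoid recognizes a language if and only if the syntactic monoid of the language divides it \cite{Ei}. By Sch\"utzenberger's theorem \cite{Sc}, the star-free languages are those with finite aperiodic syntactic monoid. The second assertion follows.
\end{proof}

\section{Complexity of $\YY$-controllability}\label{sec:np}

We now prove point 3 of Theorem~\ref{main2}. By Theorem~\ref{main1} the problem is in NP, a balanced enumeration being a certificate. For hardness we reduce from the satisfiability of formulas in conjunctive normal form, which is NP-complete \cite{Cook}.

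Let $\Gamma$ be a non-empty list of non-empty clauses. We may assume that every clause is listed twice. Let $I$ consist of one index for each variable and one for each entry of the list. Let $X$ consist of a point $0$, the literals $v,\neg v$ for each variable $v$, and points $y_i,z_i$ for $i\in I$. For $i\in I$ we define maps $a_i,b_i\colon X\to\{0,y_i,z_i\}$ that fix $0$, $y_i$ and $z_i$. All values not specified below are $0$.
\begin{itemize}
\item If $i$ is a variable $v$, then $a_i(v)=y_i$ and $b_i(\neg v)=z_i$.
\item If $i$ is a clause, then $a_i(\ell)=b_i(\ell)=y_i$ for its literals $\ell$. Moreover, for $j\ne i$, we put $a_i(y_j)=a_i(z_j)=y_i$ and $b_i(y_j)=b_i(z_j)=z_i$.
\end{itemize}
Write $\supp f=\{x:f(x)\ne0\}$, and let $\mathcal S=\{\supp a_i,\supp b_i:i\in I\}$. For $x\in X$ and $S\in\mathcal S$, let $[x,S]$ be the map with value $x$ on $S$ and $0$ elsewhere. Let $\mathbf 0$ be the zero map, so that $[0,S]=\mathbf 0$. Put
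\[
M_\Gamma=\{\id\}\cup\{a_i,b_i:i\in I\}\cup\{[x,S]:x\in X,\ S\in\mathcal S\}.
\]

This set is closed under composition. Indeed, $f[x,S]=[f(x),S]$ for all $f\in M_\Gamma$. Let $f'\in\{a_j,b_j\}$. Each $S\in\mathcal S$ contains both or neither of $y_j,z_j$, so $[x,S]f'$ is $[x,\supp f']$ or $\mathbf 0$. For $f\in\{a_i,b_i\}$ we have
\begin{equation}\label{eq:prod}
ff'=f'\quad\text{if }i=j,\qquad ff'=[f(y_j),\supp f']\quad\text{if }i\ne j.
\end{equation}
The table of $M_\Gamma$ can be computed in polynomial time. Each element is idempotent or has square $\mathbf 0$, so the identity $x^2=x^3$ holds.

By \eqref{eq:prod}, $a_i\Rb b_i$. Since $\R$-related maps have the same image, any other pair of distinct $\R$-related elements has the form $[x,S],[x,S']$ with $x\ne0$. Call an enumeration $w$ of $X$ \emph{admissible} if $a_iw\approx b_iw$ for all $i\in I$. The two lemmas below complete the reduction.

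\begin{lemma}
$M_\Gamma$ is $\R$-orderable if and only if $X$ has an admissible enumeration.
\end{lemma}

\begin{proof}
One direction follows from Proposition~\ref{prop:bal}. For the other, let $w$ be admissible. Replacing it by $\red(0w)$, we may assume that it begins with $0$. Let $\mathcal S=\{S_1,\dots,S_r\}$, and let $w_k$ be the image of $w$ under $x\mapsto[x,S_k]$. Form the word $w^*$ consisting of $w_1\cdots w_r$, then all the $a_j$ and $b_j$ in any order, then $\id$. By Proposition~\ref{prop:bal}, it suffices to show that $w^*$ is balanced.

For $x\ne0$ and $S\in\mathcal S$, the word $[x,S]w_k$ reduces to the two-letter word $\mathbf 0,[x,S_k]$. So $[x,S](w_1\cdots w_r)$ reduces to $\mathbf 0,[x,S_1],\dots,[x,S_r]$. This list contains all elements of $M_\Gamma$ with image in $\{0,x\}$. It therefore equals $\red([x,S]w^*)$, which is thus independent of $S$.

Next, $a_iw_k\approx b_iw_k$ by admissibility, and both words contain $\mathbf 0$, $[y_i,S_k]$ and $[z_i,S_k]$. By \eqref{eq:prod}, the letters $a_j,b_j$ of $w^*$ with $j\ne i$ contribute no new letter to $a_iw^*$ or $b_iw^*$. The letters $a_i,b_i$ are fixed by both maps, and after them $\id$ contributes nothing new. Hence $a_iw^*\approx b_iw^*$.
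\end{proof}

\begin{lemma}
$X$ has an admissible enumeration if and only if $\Gamma$ is satisfiable.
\end{lemma}

\begin{proof}
Let $w$ be admissible. For each $i$, the words $a_iw$ and $b_iw$ have the same first non-zero letter. Let $t\in\{y_j,z_j\}$ be the first letter of $w$ that is neither $0$ nor a literal, and let $\Lambda$ be the set of literals preceding it. If $\Lambda$ contained both $v$ and $\neg v$, the first non-zero letters of $a_vw$ and $b_vw$ would be $y_v$ and $z_v$. If $\Lambda$ missed a clause with index $i\ne j$, those of $a_iw$ and $b_iw$ would be $a_i(t)=y_i$ and $b_i(t)=z_i$. Every clause has two indices, so $\Lambda$ is consistent and meets every clause.

Conversely, take a satisfying assignment. List first $0$, then the true literals. Next, for each variable $v$, list $y_vz_v$ if $v$ is true and $z_vy_v$ if it is false. List the remaining points in any order, and call the resulting word $w$. If $i$ is a clause or a true variable, both $a_iw$ and $b_iw$ reduce to $0y_iz_i$. If $i$ is a false variable, both reduce to $0z_iy_i$.
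\end{proof}

\section{Infinite monoids}\label{sec:inf}

For infinite $M$ there are infinitely many reduced words, and the criterion becomes a partition property of these words. Condition (i) below is akin to the finiteness of Ramsey monoids announced in \cite{AC}; see also \cite{Ag,Co}. We include a proof of its necessity without claiming priority.

\begin{theorem}\label{thm:inf}
Let $M$ be a monoid with no infinite chain in $\XX(M)$. Then $M$ is $\YY$-controllable if and only if both of the following hold.
\begin{enumerate}
\item[(i)] Every $\R$-class is finite.
\item[(ii)] For every finite $A\subseteq M$ and every finite coloring of the reduced words over $M$, there is $w\in M^+$ containing $1$ such that $\red(aw)$ and $\red(bw)$ have the same color for all $\R$-related $a,b\in A$.
\end{enumerate}
If all members of $\XX_\R(M)$ are finite, this is equivalent to the following: for every finite $A\subseteq M$, some $w\in M^+$ containing $1$ satisfies $aw\approx bw$ for all $\R$-related $a,b\in A$.
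\end{theorem}

\begin{proof}
Assume (i) and (ii), and fix $v\in J_M$. For finite $A\subseteq M$ and a finite coloring $\chi$ of $\FIN_M$, consider the closed set of all $u\in J_M$ such that $\chi(au)=\chi(bu)$ for all $\R$-related $a,b\in A$. Apply (ii) to the coloring $w\mapsto\chi(p(w\ast v))$. By Theorem~\ref{thm:p}, the resulting $w$ gives an element $p(w\ast v)$ of this set. Passing to unions and common refinements, we see that these closed sets have the finite intersection property. A point $u$ of their intersection satisfies $au=bu$ whenever $a\Rb b$, and Proposition~\ref{prop:suff} applies.

Conversely, let $M$ be $\YY$-controllable. Condition (ii) follows as in the proof of Theorem~\ref{main1}, with $\by=\{M\}$ and $F=\{a\by:a\in A\}$.

Suppose that an $\R$-class contains distinct elements $d_0,d_1,\dots$. Define $h\colon M\to\omega$ by $h(d_n)=n$, and $h=0$ elsewhere. Given $w\in M^+$, consider the least interval of positions containing all letters with $h\ge t$, as $t$ decreases from the largest value of $h$ on $w$ to $0$. Each time the interval grows, record $L$ if it grows only to the left, $R$ if only to the right, and $B$ otherwise. Color $w$ by the parity of the number of factors $LR$ in this record. Using $\by=\{M\}$ and $F=\{d_0\by\}$, we obtain words $s_0,\dots,s_4$ containing $1$ such that all the words
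\[
(d_{n_0}s_0)\cdots(d_{n_4}s_4)
\]
have the same color.

Restrict the indices to an infinite set on which, for each letter $x$ of $s_0,\dots,s_4$, the function $n\mapsto h(d_nx)$ is constant or tends to infinity. Call a position \emph{moving} in the second case. Each of the five blocks has a moving position, because it contains $1$. Given a ranking of the blocks, we can choose the $n_i$ so that all moving values exceed all the constants, and those of a higher block exceed those of a lower block.

Do this for the rankings $2,1,3,0,4$ and $2,1,0,3,4$, from highest to lowest, using the same $n_2$ for both. The two records have the forms
\[
\tau\,L^+R^+L^+R^+\rho\qquad\text{and}\qquad\tau\,L^+R^+\rho,
\]
where $L^+$ and $R^+$ denote non-empty runs. The initial part $\tau$ is common, as it comes from block $2$. The final part $\rho$ is common, as it comes from the non-moving positions outside the interval spanned by the moving ones. The numbers of factors $LR$ differ by one, a contradiction. This proves (i).

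For the last assertion, (i) is automatic. The union of the ideals $aM\in\XX_\R(M)$ with $a\in A$ is finite. Apply (ii) to a coloring that gives each reduced word over this union its own color, to obtain $aw\approx bw$. The converse is clear.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

The failure in Example~\ref{ex:nine} is detected by the chain $\by=\{M\}$. Restricting Definition~\ref{def:Y} to chains that are maximal under inclusion would not make aperiodicity sufficient. To see this, adjoin to $B$ a zero $0$ and an element $z$ with $zm=mz=0$ for all $m\ne\id$. The resulting monoid $N$ is aperiodic. The chain $\by=\{0N,zN,N\}$ is maximal under inclusion, and it satisfies $a\by=b\by$ and $c\by=d\by$. Color each word by its first letter in $B$, if there is one. Controlling this coloring would give $m\in B$ with $am=bm$ and $cm=dm$, which is impossible.

By Theorem~\ref{main2}, the finite $\YY$-controllable monoids are not closed under division, and the pseudovariety they generate is that of all finite aperiodic monoids. We do not know whether quotients are needed here.

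\begin{OP}
Is every finite aperiodic monoid a submonoid of a finite $\YY$-controllable monoid?
\end{OP}

Our results do not cover infinite monoids with an infinite chain in $\XX(M)$, since the formula in Lemma~\ref{lem:g} requires finite chains.

\begin{OP}
For an arbitrary monoid, is it enough to verify Definition~\ref{def:Y} for the colorings of $M^+$ that depend only on $\red(w)$?
\end{OP}

\begin{thebibliography}{99}
\small
\bibitem{Ag} C. Agostini, \emph{Generalized descriptive set theory at uncountable cardinals \& actions of monoids in combinatorics}, PhD thesis, Universit\`a di Torino, 2022.
\bibitem{AC} C. Agostini and E. Colla, \emph{Ramsey monoids}, arXiv:2012.02506.
\bibitem{Ba} J. M. Barrett, \emph{Ramsey theory for layered semigroups}, arXiv:2008.01925.
\bibitem{BBH} V. Bergelson, A. Blass and N. Hindman, \emph{Partition theorems for spaces of variable words}, Proc. London Math. Soc. 68 (1994), 449--476.
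\bibitem{Ca} T. J. Carlson, \emph{Some unifying principles in Ramsey theory}, Discrete Math. 68 (1988), 117--169.
\bibitem{CHS} T. J. Carlson, N. Hindman and D. Strauss, \emph{An infinitary extension of the Graham--Rothschild parameter sets theorem}, Trans. Amer. Math. Soc. 358 (2006), 3239--3262.
\bibitem{Co} E. Colla, \emph{Model theory and partition theorems for monoid actions on semigroups}, PhD thesis, Universit\`a di Torino.
\bibitem{Cook} S. A. Cook, \emph{The complexity of theorem-proving procedures}, Proc. 3rd ACM STOC (1971), 151--158.
\bibitem{Ei} S. Eilenberg, \emph{Automata, Languages, and Machines}, Vol. B, Academic Press, 1976.
\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. 68 (1989), 257--270.
\bibitem{Go} W. T. Gowers, \emph{Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.
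\bibitem{GR} R. L. Graham and B. L. Rothschild, \emph{Ramsey's theorem for $n$-parameter sets}, Trans. Amer. Math. Soc. 159 (1971), 257--292.
\bibitem{Hi} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.
\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, 2012.
\bibitem{KR} K. Krohn and J. Rhodes, \emph{Algebraic theory of machines I}, Trans. Amer. Math. Soc. 116 (1965), 450--464.
\bibitem{Lu} M. Lupini, \emph{Gowers' Ramsey theorem for generalized tetris operations}, J. Combin. Theory Ser. A 149 (2017), 101--114.
\bibitem{Sc} M. P. Sch\"utzenberger, \emph{On finite monoids having only trivial subgroups}, Information and Control 8 (1965), 190--194.
\bibitem{So} S. Solecki, \emph{Monoid actions and ultrafilter methods in Ramsey theory}, Forum Math. Sigma 7 (2019), e2.
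\end{thebibliography}

\end{document}
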